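\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}{Example}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbf D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
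\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}
\begin{document}

\title[Isomorphisms induced by universal families]
{Isomorphisms induced by universal families with non-isotropic Mukai vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be an abelian or a K3 surface, and let $\cE$ be a universal family on
$X\times M_L(v_0)$. If $v_0$ is isotropic, the integral functor with kernel
$\cE$ is an equivalence. For $\NS(X)=\Z L$ and $\cE$ locally free, Yoshioka
[Y1, Thm.~3.3] proved that this functor, or its composition with the dual, maps
$M_L(v)$ isomorphically to a moduli space of sheaves on $M_L(v_0)$ when $v$ has
twisted degree $1$. He later removed the restriction on the Picard number
([Y2], [Y3]) and treated large degrees [Y4]. Such results are now understood by
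wall-crossing ([MYY1], [YY], [BM2]); see [Y6] for recent results on general
members of $M_L(v)$.

These arguments use that the functor is an equivalence between two surfaces.
If $\la v_0^2\ra>0$, the target has higher dimension and the functor has no
inverse. Stable transforms, and components of moduli spaces formed by them,
have been found on Hilbert schemes and generalized Kummer varieties
([W], [S], [RZ], [R]).

In this note we show that Yoshioka's theorem does not require $v_0$ to be
isotropic. Let $Y$ be $M_L(v_0)$, or its Albanese fibre if $X$ is abelian and
$\la v_0^2\ra\ge 6$. We prove that the transform of \emph{every} stable sheaf of
twisted degree $1$ is, up to a shift or a dual, a stable sheaf on $Y$, and that
$M_L(v)$ is mapped isomorphically onto a connected component of the moduli
scheme of sheaves on $Y$. On a K3 surface of Picard number $1$ this holds for
all $v_0$ of positive rank with $\la v_0^2\ra\ge0$, except when $\rk v_0=1$ or
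$\rk v_0=\la v_0^2\ra=2$ (Theorem \ref{thm:sheaf}). There are counterexamples of
both exceptional types, and degree $1$ cannot be replaced by degree $2$
(Examples \ref{ex:two} and \ref{ex:exc}). The general form of the result is
Theorem \ref{thm:main}. It allows any Picard number, moduli spaces of
Bridgeland stable objects, and moduli spaces which are not fine. On abelian
surfaces we do not treat $\la v_0^2\ra=2,4$, and the statement for Gieseker
moduli spaces with $\la v_0^2\ra>0$ is proved only for $\rk v_0\ge3$.

The inverse functor is replaced by a slope inequality for the two cohomology
sheaves of a transform, valid in every degree (Proposition \ref{prop:general}).
In section 2 we prove it when $Y$ consists of $\mu$-stable bundles of large
rank. In section 3 we approximate the general case by this one, on varying
Fourier-Mukai partners of $X$. The use of such partners comes from [MYY2] and
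[BM1], and the way in which minimal degree forces stability comes from [Y1].
We also need a formula for the $\Ext$-groups of transforms. For K3 surfaces it
was predicted by Addington [A] and studied by Markman and Mehrotra [MM]. It is
only a tool here, and we prove it in the appendix.

\vspace{1pc}

{\it Notation.}
$X$ is a complex projective abelian surface ($\varepsilon=0$) or K3 surface
($\varepsilon=1$), $\omega$ is the class of a point, and
$\Lambda=\Z\oplus\NS(X)\oplus\Z\omega$ is the algebraic part of the Mukai
lattice $(H^{ev}(X,\Z),\la\ ,\ \ra)$. Thus $\chi(E,F)=-\la v(E),v(F)\ra$.
The derived dual is written $E^\vee$, and $\mu(E)=(c_1(E),L)/\rk E$ for a
polarization $L$.

Stability conditions are taken in Bridgeland's distinguished component [Br2],
and $Z$ denotes the central charge. Let $v\in\Lambda$ be primitive with
$\la v^2\ra\ge-2\varepsilon$. We call $\sigma$ \emph{$v$-generic} if all
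$\sigma$-semistable objects of class $v$ are stable. Those of a given phase then
form a non-empty irreducible smooth projective variety $M_\sigma(v)$ of
dimension $\la v^2\ra+2$ ([BM1], [MYY2]).

A universal family may be twisted by a Brauer class on the moduli space. In
that case sheaves on the moduli space carry the twist of the transforms under
discussion, and their moduli schemes are those of [Y5].

\section{A special case}

\subsection{Preliminaries}

We fix a primitive $u\in\Lambda$ with $\la u^2\ra\ge0$, and assume
$\la u^2\ra\ne2,4$ if $X$ is abelian. It plays the role of $v_0^\vee$. Let
$M=M_\tau(u)$ for a $u$-generic $\tau$. If $X$ is abelian and $\la u^2\ra>0$, let
$Y$ be a fibre of the Albanese map of $M$. Otherwise let $Y=M$. Write
$\dim Y=2m$, let $\cG$ be the universal family on $X\times Y$, and put
\begin{equation}
\Phi(E):=\mathbf R\Hom_{p_Y}(\cG,p_X^*E),\qquad \Phi^i(E):=H^i(\Phi(E)).
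\end{equation}
Then $\rk\Phi(x)=-\la u,x\ra$. For $x\in u^\perp$ put $\theta(x):=c_1(\Phi(x))$.

If $\la u^2\ra=0$, then $Y$ is a surface and $\Phi$ is an equivalence; let $q$ be
the intersection form. If $\la u^2\ra>0$, then $m\ge2$, $Y$ is irreducible
symplectic, and $\theta$ is a Hodge isometry from $u^\perp\subset H^{ev}(X,\Z)$
onto $H^2(Y,\Z)$ with its Beauville-Bogomolov form $q$ ([Y2], [BM1], [MYY2]).

The following proposition is proved in the appendix.

\begin{prop}\label{prop:ext}
Let $\zeta$ generate $H^2(Y,\cO_Y)$. For $E,E'\in\D(X)$ the map
\[
\bigoplus_{j=0}^{m-1}\Ext^{i-2j}(E,E')\to\Ext^i(\Phi(E),\Phi(E')),\qquad
(e_j)\mapsto\sum_j\Phi(e_j)\zeta^j,
\]
is bijective.
\end{prop}

We next define the degree of a sheaf on $Y$.

\begin{lem}\label{lem:kappa}
Assume $\la u^2\ra>0$. For $F\in\D(Y)$ there is a unique $\kappa(F)\in\Lambda$
such that $F-\Phi(\kappa(F))$ has rank $0$ and first Chern class $0$.
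\end{lem}

\begin{proof}
$\Phi$ acts on topological $K$-classes, whose Mukai vectors fill the unimodular
lattice $H^{ev}(X,\Z)$. As $u$ is primitive, this lattice contains an $x$ with
$\rk\Phi(x)=\rk F$. A class of rank $0$ has an untwisted determinant, so
$c_1(F-\Phi(x))=\theta(y)$ for some integral $y\in u^\perp$. Thus $x+y$ is an
integral solution. Starting with $x\in\Lambda_\Q$ instead, we get a solution in
$\Lambda_\Q$. The solution is unique because $\theta$ is injective.
\end{proof}

If $\la u^2\ra=0$, we put $\kappa(F):=v(\Phi^{-1}(F))$. For
$h\in\Lambda_\R\cap u^\perp$ we define
\begin{equation}\label{eq:deg}
\deg_hF:=-\la h,\kappa(F)\ra,\qquad \ell:=\theta(-h).
\end{equation}
If $\rk F=0$, then $\deg_hF=q(\ell,c_1(F))$. By the Fujiki relation, $q(\ell,-)$
is a positive multiple of $(\ell^{2m-1},-)$ when $q(\ell)>0$. So if $\ell$ is nef
and big, $\mu$-stability with respect to $\ell$ is stability for the slope
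$\deg_h/\rk$.

In the rest of this section we assume:
\begin{itemize}
\item[(S)] $u=r_0+\xi_0+a_0\omega$, where $r_0+\xi_0$ is primitive and
$r_0>\la u^2\ra/2+1>1$, and $M$ consists of all the $\mu$-stable vector bundles of
class $u$ for a polarization $L$.
\end{itemize}
Put $\mu_0:=(\xi_0,L)/r_0$ and $h:=c_1(L)+\mu_0\omega$, so that
$\la h,v(E)\ra=(c_1(E),L)-\mu_0\rk E$.

We use the following standard facts ([I], [Ko, Ch.~VII], [DK, Ch.~5, 6]). Let $V$
be the smooth hermitian bundle underlying the members of $M$. For a hyperk\"ahler
metric $g$ on the smooth manifold $X$, let $M_g$ be the moduli space of
irreducible unitary connections on $V$ whose curvature has harmonic trace and
anti-self-dual trace-free part. It is a smooth manifold. Its $L^2$-metric is
hyperk\"ahler, with one complex structure for each complex structure $I$
compatible with $g$. For the given complex structure and the K\"ahler class
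$c_1(L)$, we have $M_g=M$. The K\"ahler class on $Y$ is then a positive multiple
of $p_{Y*}(c_2(\End\cG)\,c_1(L))=2r_0\ell$. In particular $\ell$ is ample.

\subsection{The case of degree $0$.}

Let $\cS$ consist of the sheaves $\C_x$, $x\in X$, and the objects $A[1]$, where
$A$ is a $\mu$-stable bundle with $\mu(A)=\mu_0$ and $\rk A>r_0$. The curvature
computation in the next lemma is the usual one for Nahm transforms
([BvB], [BBH, Ch.~5], [V2]).

\begin{lem}\label{lem:zero}
For $S\in\cS$, $\Phi(S)$ is a $\mu$-stable bundle with $\deg_h\Phi(S)=0$.
\end{lem}

\begin{proof}
For $G\in M$ we have $\Hom(G,A)=\Ext^2(G,A)=0$, so $\Phi(S)$ is a vector bundle.
It has degree $0$ by \eqref{eq:deg}, and it is non-zero and simple by Proposition
\ref{prop:ext}. It remains to prove polystability.

Represent tangent vectors of $Y$ by harmonic $\End V$-valued $1$-forms $a,b$.
Modulo scalars, the curvature $\Theta(a,b)$ of the universal connection is a
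constant multiple of the Green operator applied to $\sum_i[a_i,b_i]$, the
components being taken in an orthonormal frame [DK, \S5.2]. It is unchanged when
$(a,b)$ is replaced by $(Ia,Ib)$, for any compatible $I$. This applies to
$\Phi(\C_x)$.

For $S=A[1]$, give $A$ its Hermite-Einstein connection. Then $G^\vee\otimes A$ is
anti-self-dual, and $\Phi(S)$ is the bundle of kernels of the Dirac operators on
$\Sigma^-\otimes G^\vee\otimes A$, where $\Sigma^\pm$ are the spinor bundles. Its
curvature is the compression to the kernel of the sum of the action of
$\Theta(a,b)$ and a constant multiple of
\[
c(a)\,\Gamma\,c(b)^*-c(b)\,\Gamma\,c(a)^*.
\]
Here $c$ is Clifford multiplication, and $\Gamma=(\nabla^*\nabla)^{-1}$ on
$\Sigma^+\otimes G^\vee\otimes A$. Replacing $a$ by $Ia$ composes $c(a)$ with a
parallel unitary automorphism of $\Sigma^+$, which commutes with $\Gamma$.

So in both cases the trace-free curvature of $\Phi(S)$ has type $(1,1)$ for every
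$I$, and is therefore primitive. By the Kobayashi-L\"ubke theorem, $\Phi(S)$ is
polystable.
\end{proof}

\subsection{The case of positive degree.}

Let $\cC(\mu_0)$ be the class of complexes of vector bundles
$E=[E^{-1}\to E^0]$ such that all non-zero subsheaves of $H^{-1}(E)$ have slope
$<\mu_0$ and all non-zero torsion free quotients of $H^0(E)$ have slope $>\mu_0$.
It contains the $\mu$-stable sheaves of slope $>\mu_0$, and $E\mapsto E^\vee[1]$
exchanges $\cC(\mu_0)$ and $\cC(-\mu_0)$. For $E\in\cC(\mu_0)$ and $G\in M$ we have
$\Ext^i(G,E)=0$ for $i\ne0,1$. Hence, locally on $Y$,
\begin{equation}\label{eq:two}
\Phi(E)\cong[V^0\to V^1]
\end{equation}
with $V^i$ free. In particular $\Phi^0(E)$ is reflexive.

\begin{lem}\label{lem:embed}
Let $N$ be a $\mu$-stable bundle with $\mu(N)<\mu_0$. Then for some $k>0$,
$N^{\oplus k}$ is a subsheaf of a bundle $A$ with $A[1]\in\cS$.
\end{lem}

\begin{proof}
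We use an elementary transformation. Put $\delta:=\mu_0-\mu(N)$ and
$F:=(N^\vee)^{\oplus k}$. Choose $j,k$ large with $j(L^2)=\delta\rk F$ and
$\rk F>r_0$, and a smooth curve $C\in|jL|$.

The non-zero saturated subsheaves $F'\subset F$ with $\mu(F')\ge-\mu_0$ are
parametrized by a scheme $B$ of finite type [HL, Lem.~1.7.9]. There is a $b$ such
that each $F'$ is a subbundle outside at most $b$ points. Take distinct
$x_1,\dots,x_t\in C$ with $t>b+\dim B$, and general linear forms $\lambda_i$ on the
fibres $F(x_i)$. For a given $F'$, the vanishing of every $\lambda_i$ on $F'$ is a
condition of codimension at least $t-b$. Hence no $F'\in B$ satisfies it.

For a sufficiently positive line bundle $T$ on $C$, there is a map $F\to T$ whose
value at $x_i$ is $\lambda_i$. Replacing $T$ by the image, we may assume it
surjective. Its kernel $F_1$ is a bundle of slope $\mu(F)-\delta=-\mu_0$.

Let $F_1'\subset F_1$ be saturated with $0<\rk F_1'<\rk F$, and let $F'$ be its
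saturation in $F$. If $F'\to T$ is zero, then $F_1'=F'\notin B$, so
$\mu(F_1')<-\mu_0$. Otherwise
\[
\mu(F_1')=\mu(F')-j(L^2)/\rk F'<\mu(F)-\delta .
\]
So $F_1$ is $\mu$-stable, and we take $A=F_1^\vee$.
\end{proof}

\begin{prop}\label{prop:special}
Let $E\in\cC(\mu_0)$. Then every non-zero subsheaf of $\Phi^0(E)$ has
$\deg_h<0$, and every non-zero torsion free quotient of $\Phi^1(E)$ has
$\deg_h>0$.
\end{prop}

\begin{proof}
Suppose that the first claim fails. Then $\Phi^0(E)$ contains a $\mu$-stable
reflexive sheaf $K$ with $\deg_hK\ge0$. The class
\[
\cN:=\{F\in\D(X)\mid\Hom(K,\Phi(F))=0\}
\]
is closed under extensions and does not contain $E$. We derive a contradiction in
three steps.

(1) $\cS\subset\cN$. By Lemma \ref{lem:zero}, a non-zero map $K\to\Phi(S)$ is an
isomorphism, which gives $\Hom(\Phi(S),\Phi(E))\ne0$. But $\Ext^i(S,E)=0$ for
$i\le0$ by the definition of $\cC(\mu_0)$. This contradicts Proposition
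\ref{prop:ext}.

(2) Every sheaf $T$ lies in $\cN$. For sheaves of finite length this follows from
(1). By Krull's intersection theorem, a non-zero local section of
$\Phi^0(T)=p_{Y*}(\cG^\vee\otimes p_X^*T)$ has non-zero image in
$\Phi^0(T/\mathfrak m_x^kT)$ for some $x$ and $k$. So a non-zero map
$K\to\Phi^0(T)$ would contradict the case of finite length.

(3) $N[1]\in\cN$ for every $\mu$-stable sheaf $N$ with $\mu(N)<\mu_0$. If $N$ is
locally free, Lemma \ref{lem:embed} gives a triangle
$A/N^{\oplus k}\to N^{\oplus k}[1]\to A[1]$, and we apply (1) and (2). In general
we use the triangle $N^{**}/N\to N[1]\to N^{**}[1]$, where $N^{**}$ is the
reflexive hull.

By (2) and (3), $H^0(E)$ and $H^{-1}(E)[1]$ lie in $\cN$. Hence $E\in\cN$, which is
the desired contradiction.

By Grothendieck-Serre duality, $\Phi(E)^\vee[-1]$ is the transform of
$E^\vee[1]\in\cC(-\mu_0)$ with respect to the family $\cG^\vee$, which also
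satisfies (S). Its $0$-th cohomology sheaf is the dual of $\Phi^1(E)$, and duality
reverses the sign of the degree. So the second claim follows from the first.
\end{proof}

\section{More general cases}

We now drop (S). Call a stability condition \emph{geometric} if all $\C_x$ are
stable of phase $1$, and suppose that its $\Im Z$ is rational. By [Br2, \S10,
\S15] (see [HMS] for twisted surfaces), $\Im Z$ is a positive multiple of
$(c_1(-),L)-\mu_0\rk(-)$ for some ample $L$ and $\mu_0\in\Q$, and the heart is the
tilt of the category of sheaves at the slope $\mu_0$. The stable objects of phase
$1$ are the $\C_x$ and the $A[1]$ with $A$ a $\mu$-stable bundle of slope $\mu_0$
[H]. An object of the heart receives no non-zero map from these exactly when it
lies in $\cC(\mu_0)$. So $\cC(\mu_0)$ is the class of objects with all
Harder-Narasimhan phases in $(0,1)$.

\begin{lem}\label{lem:approx}
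Assume $\la u^2\ra>0$, and let $\sigma$ be $u$-generic with $Z(u)\in\R_{>0}$.
Arbitrarily near $\sigma$ there is a $\sigma'$ with the following properties. We
have $\Re Z'=\Re Z$ and $\Im Z'=\la h',-\ra$ with $h'\in\Lambda_\Q\cap u^\perp$.
There is an equivalence $\D(X)\to\D(X')$ which takes $\sigma'$ to a geometric
stability condition, and $M_{\sigma'}(u)$, in phase $0$, to a moduli space
satisfying {\rm (S)}.
\end{lem}

\begin{proof}
Write $\Im Z=\la h,-\ra$. As $\la h^2\ra>0$, the space $h^\perp\subset\Lambda_\R$
has signature $(1,\rk\NS(X))$. It contains an isotropic vector $w_\infty\ne0$, and
$\la u,w_\infty\ra\ne0$.

For each prime $p$ dividing $\la u^2\ra\operatorname{disc}\Lambda$, choose
$w_p\in\{1,\omega\}$ not proportional to $u$ modulo $p$. The quadric of isotropic
lines is smooth and rational, so it satisfies weak approximation. Hence there is a
sequence of distinct primitive isotropic $w\in\Lambda$, proportional to $w_p$
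modulo each such $p$, with $\R w\to\R w_\infty$.

A prime dividing all of $\la w,\Lambda\ra$ divides $\operatorname{disc}\Lambda$. A
prime modulo which $u$ and $w$ are dependent divides $\la u^2\ra$. Both are
excluded by the choice of $w_p$. So $\la w,\Lambda\ra=\Z$, and $\Z u+\Z w$ is a
primitive sublattice. Along the sequence, $r_0:=|\la u,w\ra|$ tends to infinity and
the projection of $h$ to $\{u,w\}^\perp$ tends to $h$. Fix $w$ far out in the
sequence, with $r_0>\la u^2\ra/2+1$. Then $\Z u+\Z w$ contains no $(-2)$-vector,
since $\la(au+bw)^2\ra=-2$ forces $a=\pm1$ and $r_0\mid\la u^2\ra/2+1$.

Only finitely many $(-2)$-vectors $s$ satisfy $|Z'(s)|\le|Z'(w)|$ for some $Z'$ in
a small compact neighbourhood of $Z$ [Br2, \S8]. Choose a rational
$h'\in\{u,w\}^\perp$ near $h$ which is orthogonal to none of them. Let $\sigma'$ be
the corresponding deformation of $\sigma$, and choose the sign of $w$ so that
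$Z'(w)<0$. The stable factors of a $\sigma'$-semistable object of class $w$ then
have non-negative square. So their classes lie in one half of the closed positive
cone of $h'^\perp$. Their sum $w$ is isotropic and primitive, so there is only one
factor.

Thus $X':=M_{\sigma'}(w)$, in phase $1$, is a fine moduli space. The associated
equivalence takes $\sigma'$ to a geometric stability condition and $w$ to $\omega$.
It takes $u$ to a vector $r_0+\xi_0+a_0\omega$, and $r_0+\xi_0$ is primitive because
$\Z u+\Z w$ is. The description of the stable objects of phase $1$ gives the rest
of (S).
\end{proof}

Let $Y$ be as at the beginning of section 2. We call a stability condition
$\sigma$, with $\Im Z=\la h,-\ra$, \emph{adapted to $Y$} if
\begin{itemize}
\item[(a)] $\la h,\Lambda\ra=\Z$,
\item[(b)] every $G\in Y$ is $\sigma$-semistable of phase $0$, and
\item[(c)] the complement of the $\sigma$-stable locus $Y^s\subset Y$ has
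codimension at least $2$, and is empty if $\la u^2\ra=0$.
\end{itemize}
Then $\ell=\theta(-h)$ is the Bayer-Macr\`\i\ class of $\sigma$. It is nef, it is
big since $q(\ell)=\la h^2\ra>0$, and it is ample if $\sigma$ is $u$-generic
([BM1], [MYY2]). Every $Y$ has adapted stability conditions: rotate $\tau$, perturb
it so that $\Im Z$ becomes rational, and rescale. By (a) and Lemma
\ref{lem:kappa}, $\deg_h$ takes integer values.

\begin{prop}\label{prop:general}
Let $\sigma$ be adapted to $Y$, and let $E$ have all Harder-Narasimhan phases in
$(0,1)$. Then $\Phi(E)$ has the form \eqref{eq:two}, and:
\begin{enumerate}
\item every non-zero subsheaf of $\Phi^0(E)$ has $\deg_h<0$;
\item every non-zero torsion free quotient of $\Phi^1(E)$ has $\deg_h>0$;
\item $q(\ell,D)>0$ for every prime divisor $D$ in the support of the torsion of
$\Phi^1(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
By (b) and Serre duality, $\Ext^i(G,E)=0$ for $G\in Y$ and $i\ne0,1$. This gives
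\eqref{eq:two}.

If $\la u^2\ra=0$, then $\Phi[1]$ takes the objects $G[1]$ to the points of $Y$. So
it takes $\sigma$ to a geometric stability condition, whose imaginary part is
$\deg_h$. The claims follow from the first paragraph of this section.

Assume $\la u^2\ra>0$. For $h'$ in a small neighbourhood $U$ of $h$ in
$\Lambda_\R\cap u^\perp$, let $\sigma'$ be the deformation of $\sigma$ with
$\Re Z'=\Re Z$ and $\Im Z'=\la h',-\ra$. We shrink $U$ so that the phases of $E$
stay in $(0,1)$ and all $G\in Y^s$ stay stable of phase $0$ [Br2, \S9]. The walls
for $u$ meet $U$ in a locally finite union of subsets of hyperplanes. Hence the
$h'$ for which $\sigma'$ is as in Lemma \ref{lem:approx} are dense in $U$.

Take such an $h'$. Then $Y^s$ is an open subset of an irreducible symplectic
manifold $Y'$, namely $M_{\sigma'}(u)$ or one of its Albanese fibres. Here we use
that a rational map from $Y$ to an abelian variety is constant. The birational map
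between $Y$ and $Y'$ is an isomorphism in codimension $1$, so by (c) the complement
of $Y^s$ in $Y'$ also has codimension at least $2$.

A non-zero subsheaf $K\subset\Phi^0(E)$, restricted to $Y^s$, extends to a subsheaf
of the corresponding sheaf on $Y'$ with the same vector $\kappa(K)$. Proposition
\ref{prop:special}, applied on $X'$, gives $\la h',\kappa(K)\ra>0$. A linear form
which is positive on a dense subset of the open set $U$ is positive on all of $U$.
So $\la h,\kappa(K)\ra>0$, which is (1). The proof of (2) is the same. So is that
of (3), since $\theta(-h')$ is ample on $Y'$.
\end{proof}

Let $v\in\Lambda$ satisfy $\la h,v\ra=1$ and $\la v^2\ra\ge-2\varepsilon$. By (a),
$v$ is primitive and $\sigma$ is $v$-generic. We take the members of $M_\sigma(v)$
with phase in $(0,1)$, and put
\begin{equation}
\widehat E:=
\begin{cases}
\Phi(E)^\vee,&\la u,v\ra<0,\\
\Phi(E)[1],&\la u,v\ra\ge0.
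\end{cases}
\end{equation}

\begin{thm}\label{thm:main}
Let $\sigma$ be adapted to $Y$, and let $v$ be as above.
\begin{enumerate}
\item If $\la u,v\ra\ne0$, then for every $E\in M_\sigma(v)$, $\widehat E$ is a
torsion free sheaf of rank $|\la u,v\ra|$ which is $\mu$-stable with respect to
$\ell$.
\item If $\la u,v\ra=0$, then for every $E\in M_\sigma(v)$, $\widehat E$ is a
torsion free sheaf of rank $1$ on an integral divisor of $Y$.
\item There is an ample class $\ell'$, equal to $\ell$ if $\ell$ is ample, such that
$E\mapsto\widehat E$ is an isomorphism of $M_\sigma(v)$ onto a connected component
of the moduli scheme of $\ell'$-semistable sheaves on $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $K:=\Phi^0(E)$, let $T$ be the torsion of $\Phi^1(E)$, and let
$Q:=\Phi^1(E)/T$. Since $\deg_h\Phi(E)=-1$,
\begin{equation}\label{eq:one}
(-\deg_hK)+\deg_hT+\deg_hQ=1,\qquad \rk Q-\rk K=\la u,v\ra.
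\end{equation}
By Proposition \ref{prop:general} the three summands are non-negative integers.
They vanish only if, respectively, $K=0$, $\operatorname{codim}T\ge2$, $Q=0$.
Exactly one of them is non-zero.

If $\la u,v\ra>0$, then $Q\ne0$, so $K=0$ and $\operatorname{codim}T\ge2$. By
\eqref{eq:two}, $\widehat E=\Phi^1(E)$ has projective dimension at most $1$. So it
has no associated point of codimension $\ge2$, and $T=0$. Now $\widehat E$ has
degree $1$, and its non-zero torsion free quotients have degree $\ge1$. Hence its
subsheaves of smaller rank have degree $\le0$, and it is $\mu$-stable.

If $\la u,v\ra<0$, then $K\ne0$, so $V^0\to V^1$ is surjective in codimension $1$.
Hence $\widehat E$ is a sheaf of projective dimension at most $1$ which is locally
free in codimension $1$. It is therefore torsion free. Its dual sheaf $K$ has
degree $-1$, and all non-zero subsheaves of $K$ have degree $\le-1$. So $K$ and
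$\widehat E$ are $\mu$-stable.

If $\la u,v\ra=0$, then $\rk K=\rk Q$ forces $K=Q=0$. So $\widehat E=T$ has
projective dimension $1$ and is pure of codimension $1$. As $\deg_hT=1$, its
support is irreducible and its multiplicity is $1$. This proves (1) and (2).

We turn to (3). The sheaves in (2) are stable for every polarization. In case (1),
the slope of $\widehat E$ exceeds that of any subsheaf of smaller rank by at least
$\la u,v\ra^{-2}$. Fix an ample class $\ell_1$. The sheaves $\widehat E$ form a
bounded family, so the $\ell_1$-slopes of their subsheaves are bounded above. Since
\eqref{eq:deg} is linear in $h$, all $\widehat E$ are $\mu$-stable for
$\ell'=\ell+t\ell_1$ with $t>0$ small and rational. If $\ell$ is ample we take
$\ell'=\ell$.

The transform of a local universal family is flat, since its derived fibres are
sheaves. So we obtain a morphism from $M_\sigma(v)$ to the moduli scheme. Members
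of $M_\sigma(v)$ have no negative $\Ext$-groups between them, so by Proposition
\ref{prop:ext}, $\Phi$ is bijective on their $\Hom$ and $\Ext^1$. Hence the
morphism is injective, and bijective on tangent spaces. Its source is smooth,
projective and connected, so it is an isomorphism onto a connected component.
\end{proof}

We now return to moduli spaces of sheaves. Let $v_0$ be primitive of rank $r_0>0$,
let $L$ be general for $v_0$, and let $\cE$ be the universal family of $M_L(v_0)$.
The derived duals of its members form a moduli space $M_\tau(u)$ with
$u=v_0^\vee$ ([Br2, \S14], [BM2, \S2], [MYY2]). So we may take $\cG=\cE^\vee$, and
then
\[
\Phi(E)=\mathbf Rp_{Y*}(\cE\otimes p_X^*E)
\]
is the functor of [Y1].

Let $\sigma$ be a geometric stability condition for $L$ and $\mu_0:=-\mu(v_0)$,
scaled so that (a) holds. Then $\la h,-\ra$ is the twisted degree of [Y1], divided
by its smallest positive value. For $F\in M_L(v_0)$, the object $F^\vee[1]$ is an
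extension of a sheaf of finite length by the shift of a $\mu$-semistable bundle of
slope $\mu_0$. So (b) holds, and $Y^s$ is the locus of $\mu$-stable bundles.

If $\rk v\ge0$ and $\la h,v\ra=1$, the members of $M_L(v)$ lie in $\cC(\mu_0)$, and
so they are $\sigma$-stable. Being open and closed in $M_\sigma(v)$, $M_L(v)$ equals
$M_\sigma(v)$. Thus, for any Picard number, Theorem \ref{thm:main} applies to
$M_L(v)$ whenever the locus of $\mu$-stable bundles satisfies (c).

From now on let $\NS(X)=\Z L$ and $v_0=r_0+d_0c_1(L)+a_0\omega$ with $(r_0,d_0)=1$.
Then
\[
\la h,r+dc_1(L)+a\omega\ra=dr_0+rd_0,
\]
and all members of $M_L(v_0)$ are $\mu$-stable. The quotients of length $k$ of a
bundle of rank $r_0$ form a scheme of dimension $k(r_0+1)$ [HL, Thm.~6.A.1], and
$\la(v_0+k\omega)^2\ra=\la v_0^2\ra-2r_0k$. So the locus where $F^{**}/F$ has length
$k$ has codimension $k(r_0-1)$, and it is empty if
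$\la v_0^2\ra-2r_0k<-2\varepsilon$. The codimension is the same in every Albanese
fibre, because translations and twists by $\Pic^0(X)$ permute the fibres
transitively. Hence (c) holds if $r_0\ge3$, and also if $\la v_0^2\ra=0$ and
$r_0>\varepsilon$.

If $X$ is a K3 surface, $r_0=2$ and $\la v_0^2\ra>0$, then (c) fails. The
complement of $Y^s$ has a unique divisorial component $D_0$. The next two lemmas
deal with this case by a Hecke-type family in $D_0$.

\begin{lem}\label{lem:rk2}
Let $X$ be a K3 surface, $r_0=2$ and $\la v_0^2\ra\ge2$. Then {\rm (1)} and
{\rm (2)} of Proposition \ref{prop:general} hold for all $E\in\cC(\mu_0)$.
\end{lem}

\begin{proof}
Let $G_1\in M_L(v_0+\omega)$ be locally free, and let $\pi:P\to X$ be the bundle of
rank $1$ quotients of $G_1$. The kernels of the maps $G_1\to\C_x$ define an
injective morphism $j:P\to Y$. As $G_1$ varies, the images $j(P)$ partition a dense
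open subset of $D_0$. We have a triangle
\begin{equation}\label{eq:hecke}
\mathbf Lj^*\Phi(E)\to\mathbf R\Gamma(E\otimes G_1)\otimes\cO_P\to
\pi^*E\otimes\cO_P(1).
\end{equation}
Since $\mathbf R\pi_*\cO_P(1)=G_1$ and $\mathbf R\Gamma(\cO_P)=\C\oplus\C[-2]$, the
hypercohomology of the first term is $\mathbf R\Gamma(E\otimes G_1)[-2]$. So the
reflexive sheaf $\cH:=H^0(\mathbf Lj^*\Phi(E))$ has no non-zero global section.

Define $\delta:\Pic(P)\to\Z$ by $\delta(\cO_P(1))=d_0$ and $\delta(\pi^*L)=2$, and
extend it to complexes through the determinant. By \eqref{eq:hecke},
$\delta(\mathbf Lj^*F)=\deg_hF$ holds for transforms $F$. By Lemma \ref{lem:kappa}
it holds for all $F$. We need two properties of $\delta$.
\begin{itemize}
\item[(i)] $\pi^*N$ is $\delta$-semistable for every $\mu$-semistable $N$.
\item[(ii)] $\delta$ is positive on non-zero effective divisors.
\end{itemize}
For a line bundle $B$ and a bundle $N'$ on $X$, a map
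$\pi^*B\otimes\cO_P(-k)\to\pi^*N'$ is the same as a map $B\to\Sym^kG_1\otimes N'$.
Taking $N'=\bigwedge^iN^{**}$, we get (i) from the semistability of tensor
products. Taking $N'=\cO_X$, we get (ii) provided that all $\Sym^kG_1$ are
$\mu$-stable. They are: $X$ is simply connected, so the holonomy of the projective
Hermite-Einstein connection of $G_1$ is a connected irreducible subgroup of
$PU(2)$, hence all of $PU(2)$.

We claim that every non-zero $K'\subset\cH$ has $\delta(K')<0$. There is an exact
sequence
\[
0\to\pi^*H^{-1}(E)\otimes\cO_P(1)\to\cH\to H^0(X,E\otimes G_1)\otimes\cO_P .
\]
By (i), non-zero subsheaves of the first term have $\delta<0$, and subsheaves of
the last have $\delta\le0$. If $\delta(K')\ge0$, then $K'$ therefore embeds in a
trivial bundle, and so in one of rank $\rk K'$. By (ii) this embedding is an
isomorphism in codimension $1$. Then $K'^{**}\subset\cH$ is trivial, which is
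impossible.

Let $K\subset\Phi^0(E)$ be non-zero. As $\ell$ is nef, we may assume $K$ saturated.
Then $K$ is locally free outside codimension $3$, and is a subbundle of $V^0$
outside codimension $2$. For general $G_1$, the sheaf $j^*K$ is therefore locally
free and injects into $\cH$ outside codimension $2$ in $P$. The claim gives
$\deg_hK<0$, which is (1).

The fibres of $\pi$ parametrize $S$-equivalent $\sigma$-semistable objects, so
$\ell$ has degree $0$ on them [BM1]. Hence $\ell$ is not big on $D_0$, that is,
$q(\ell,D_0)=0$. So $\deg_hF$ depends only on $F|_{Y^s}$. Taking duals identifies
$Y^s$ with the locus of bundles in $M_L(v_0^\vee)$. Over this locus,
$\Phi(E)^\vee[-1]$ is the transform of $E^\vee[1]$ by the universal sheaf of
$M_L(v_0^\vee)$. Thus (2) follows from (1) for $M_L(v_0^\vee)$.
\end{proof}

\begin{lem}\label{lem:rk2b}
Let $X$ be a K3 surface, $r_0=2$ and $\la v_0^2\ra\ge4$. Then {\rm (3)} of
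Proposition \ref{prop:general} holds for every $\mu$-stable sheaf $E$ with
$\la h,v(E)\ra=1$.
\end{lem}

\begin{proof}
The orthogonal complement of $\ell$ in $\NS(Y)$ is negative definite of rank $1$,
and $q(D,D_0)\ge0$ for prime divisors $D\ne D_0$. So $D_0$ is the only prime divisor
orthogonal to $\ell$. It suffices to show that $V^0\to V^1$ has maximal rank at some
point of $D_0$.

The twisted degree of $E$ with respect to $v_0+\omega$ is also $1$, and
$\la(v_0+\omega)^2\ra\ge0$. Statements (1) and (2) hold on $M_L(v_0+\omega)$, by Lemma
\ref{lem:rk2} or by Proposition \ref{prop:general}. So \eqref{eq:one} shows that
$K=0$ or $Q=0$ on that space. Hence for general $G_1$, either $H^0(X,E\otimes G_1)=0$
or $H^1(X,E\otimes G_1)=0$.

If $\cH=0$, then $V^0\to V^1$ is injective at the general point of $j(P)$. If
$\cH\ne0$, then $H^1(X,E\otimes G_1)=0$, and $\mathbf Lj^*\Phi(E)$ is the complex
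\[
H^0(X,E\otimes G_1)\otimes\cO_P\to\pi^*E\otimes\cO_P(1).
\]
The image of this map has degree $-\delta(\cH)\ge1$, and the target is
$\delta$-semistable of degree $1$. So the map is generically surjective.
\end{proof}

The proof of Theorem \ref{thm:main} used (c) only through Proposition
\ref{prop:general}. We have therefore proved the following.

\begin{thm}\label{thm:sheaf}
Let $\NS(X)=\Z L$, and let $v_0=r_0+d_0c_1(L)+a_0\omega$ with $r_0>0$ and
$\la v_0^2\ra\ge0$. Assume one of the following:
\begin{itemize}
\item $X$ is a K3 surface, $r_0\ge2$ and $(r_0,\la v_0^2\ra)\ne(2,2)$;
\item $X$ is abelian and $\la v_0^2\ra=0$;
\item $X$ is abelian, $\la v_0^2\ra\ge6$ and $r_0\ge3$.
\end{itemize}
Let $v=r+dc_1(L)+a\omega$ satisfy $r\ge0$, $\la v^2\ra\ge-2\varepsilon$ and
$dr_0+rd_0=1$. Then the following map is an isomorphism of $M_L(v)$ onto a
connected component of the moduli scheme of sheaves on $Y$, for a suitable
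polarization:
\begin{enumerate}
\item $E\mapsto\Phi(E)^\vee$, if $\la v,v_0^\vee\ra<0$;
\item $E\mapsto\Phi(E)[1]$, if $\la v,v_0^\vee\ra\ge0$.
\end{enumerate}
The component consists of $\mu$-stable sheaves if $\la v,v_0^\vee\ra\ne0$, and of
rank $1$ sheaves on integral divisors otherwise.
\end{thm}

If $\la v_0^2\ra=0$, the moduli space of sheaves on the surface $Y$ with the Mukai
vector of $\widehat E$ is connected, and we recover [Y1, Thm.~3.3].

\begin{ex}
Let $X$ be a K3 surface with $(L^2)=8$, and let $v_0=3+c_1(L)+\omega$. Then $Y$ is a
fine moduli space of dimension $4$. For $v=1+(1-n)\omega$ we have
$\la v,v_0^\vee\ra=3n-4$. So for every $n\ge1$, $\Hilb_X^n$ is a connected component
of a moduli space of sheaves on the fourfold $Y$, formed by $\mu$-stable sheaves of
rank $|3n-4|$.
\end{ex}

\begin{ex}\label{ex:two}
For each $v_0$ in Theorem \ref{thm:sheaf}, stability can be lost in twisted degree
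$2$. Let $0<r\le r_0$ satisfy $rd_0\equiv1\bmod r_0$. Take $\mu$-stable bundles
$E_1,E_2$ of twisted degree $1$ and ranks $r+r_0$, $r$, with $c_2(E_1)\gg0$. There
is a non-split extension $0\to E_1\to E'\to E_2\to0$. A saturated destabilizing
subsheaf of $E'$ would have twisted degree $1$ and rank $r$, and would map
isomorphically to $E_2$. So $E'$ is $\mu$-stable.

Let $E\subset E'$ be the preimage of a subsheaf $E_2'\subset E_2$ of large finite
colength. It is $\mu$-stable, and we have an exact sequence
\[
0\to\widehat{E_1}\to\Phi(E)[1]\to\widehat{E_2'}\to0 .
\]
Both ends have degree $1$, and $\rk\widehat{E_1}<\rk\widehat{E_2'}$. So $\Phi(E)[1]$
is not $\mu$-semistable for $\ell$ or for nearby classes.
\end{ex}

\begin{ex}\label{ex:exc}
Neither exception for K3 surfaces can be removed. Consider the following data, where
$G_0$ is the stable bundle with the indicated $(-2)$-vector.
\[
\begin{array}{c|c|c|c|c}
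(L^2)&v_0&v(G_0)&v&k\\ \hline
10&1-\omega&1+\omega&1+c_1(L)+2\omega&4\\
22&2+c_1(L)+5\omega&2+c_1(L)+6\omega&1-2\omega&3
\end{array}
\]
In both rows $\la h,v\ra=1$ and $\la v,v_0^\vee\ra=-1$. The vector
$w:=v-kv(G_0^\vee)$ satisfies $\la h,w\ra=1$ and $\la w^2\ra=-2$. For
$F\in M_\sigma(w)$ we have $\chi(F,G_0^\vee)=-k-1$, so we can form an extension
$(G_0^\vee)^{\oplus k}\to E\to F$ with linearly independent classes.

The object $E$ has no non-zero map to a stable object of phase $0$. So its phases
lie in $(0,1)$, and $E\in M_\sigma(v)=M_L(v)$. We have $h^0(E\otimes G_0)\ge k$ and
$\chi(E\otimes G_0)=k-1$. Hence $H^1(X,E\otimes G)\ne0$ for every $G\in Y$ contained
in $G_0$. These $G$ fill $Y$ in the first row and the divisor $D_0$ in the second.
So $\Phi(E)^\vee$ is not a torsion free sheaf.
\end{ex}

\section{Appendix}

We prove Proposition \ref{prop:ext}. It is clear if $\la u^2\ra=0$. Otherwise, by
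Lemma \ref{lem:approx}, whose proof does not use the proposition, we may assume
(S). We start from the following theorem of Addington [A] and Meachan [Me]. Let $Y$
be the Hilbert scheme of a K3 surface, or a generalized Kummer variety, of
dimension $2m\ge4$. Then the functor defined by the universal ideal sheaf, followed
by its right adjoint, is $\bigoplus_{j=0}^{m-1}[-2j]$. We transport this along
twistor lines, following ideas of [V1], [MM] and [PT].

Write $\cG_x:=\cG|_{\{x\}\times Y}$ and $n:=\la u^2\ra/2+\varepsilon$. Then $n<r_0$.

\begin{lem}\label{lem:dim}
The total dimension of $H^*(Y,\cG_x\otimes\cG_y^\vee)$ is $0$ if $x\ne y$, and $4m$
if $x=y$.
\end{lem}

\begin{proof}
(1) \emph{Compactness.}
For a hyperk\"ahler metric $g$, let $W_g\subset H^2(X,\R)$ be the positive $3$-plane
of self-dual classes. Consider a connection satisfying the equations of $M_g$ on a
bundle of class $u+k\omega$, $k\ge0$. If it has a parallel proper summand $V_1$, then
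\[
\gamma:=r_0c_1(V_1)-(\rk V_1)\xi_0
\]
is orthogonal to $W_g$. It is non-zero because $r_0+\xi_0$ is primitive. The
Chern-Weil formula gives $(\gamma^2)\ge-c$ for a constant $c\ge2$ depending only on
$u$. Call a positive $3$-plane, or a metric, \emph{good} if it is orthogonal to no
non-zero integral class of square $\ge-c$.

For a good metric every such connection is thus irreducible. Its trace-free
deformations then have complex dimension
$\la(u+k\omega)^2\ra+2\varepsilon=2(n-kr_0)$, so $k=0$. By Uhlenbeck compactness
([DK], [Kr]), the spaces $M_g$ along a path of good metrics form a smooth fibre
bundle with compact fibres.

(2) \emph{A chain of metrics.}
A \emph{move} is a path of good $3$-planes containing a fixed $2$-plane. The good
$3$-planes form the complement of a locally finite union of submanifolds of
codimension $3$, so they form a connected open set. Nearby ones are joined by three
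moves, changing one basis vector at a time. So any two are joined by finitely many
moves.

A move starting at $W_g$ lifts to a path of metrics. Indeed, take the complex
structure compatible with $g$ whose period is the fixed $2$-plane. The move gives a
path of positive $(1,1)$-classes, starting at a K\"ahler class and never orthogonal
to an integral $(1,1)$-class of square $-2$. These classes are K\"ahler, and we
apply Yau's theorem.

We start with the given complex structure and a very general K\"ahler class near
$c_1(L)$; the resulting metric $g_0$ is good. To choose the end point, tensor $V$
with a smooth line bundle so that its first Chern class $\xi$ becomes primitive.
This changes neither $M_g$ nor the bundles $\cG_x\otimes\cG_y^\vee$. Primitive
vectors of equal square in $H^2(X,\Z)$ are equivalent under isometries. So
$\xi=-e+kf$ for some $k\in\Z$ and integral classes with $(e^2)=(f^2)=0$, $(e,f)=1$.
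Let $\Pi$ be a very general positive $2$-plane in $\{e,f\}^\perp$. For $N\gg0$ the
plane $\Pi\oplus\R(e+Nf)$ is good, and a chain of moves leads to a metric $g_1$ with
this $3$-plane.

In the complex structure of $g_1$ whose K\"ahler class is a positive multiple of
$e+Nf$, the surface is projective and elliptic with fibre class $f$. We have
$(\xi,f)=-1$, and the polarization is close to $f$. We apply [Br1, Thm.~1.1 and \S7]
with $(a,b,t)=(1,0,n)$. Its condition $r_0>at$ holds. It says that an equivalence
with $\D(J)$, where $J$ is the relative Jacobian, identifies $M_{g_1}$ with the
moduli space $\Pic^0(J)\times\Hilb_J^n$ of rank $1$ sheaves. By the theorem of
Addington and Meachan and duality, the assertion of the lemma holds for all
Albanese fibres of $M_{g_1}$. By (1), all the $M_g$ in the chain are connected.

(3) \emph{Invariance.}
First fix $g$ and vary $I$. The Albanese map of $M_g$ is defined by its harmonic
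$1$-forms, so its fibres are independent of $I$ and are hyperk\"ahler. By the formula
for $\Theta$ in the proof of Lemma \ref{lem:zero}, the curvature of
$\cG_x\otimes\cG_y^\vee$ has type $(1,1)$ for all $I$; the scalar ambiguity cancels.
For such a bundle on a compact hyperk\"ahler manifold, the dimensions of the
cohomology groups do not depend on $I$ [V1, \S8].

Next fix $I$ and vary the K\"ahler class along a move. Let $\beta$ be the
antiholomorphic $2$-form representing the $(0,2)$-part of
$-2\pi\sqrt{-1}\,c_1(V)/r_0$. Taking $(0,1)$-parts embeds $M_g$ as an open subset of
the space of isomorphism classes of simple operators $\bar\partial_V$ with
$\bar\partial_V^2=\beta\cdot\mathrm{id}$. This is [Ko, Ch.~VII] for $\beta=0$. The
proof uses only the complex of $\End V$-valued forms, so it is the same for all
$\beta$. That space and the holomorphic bundles $\cG_x\otimes\cG_y^\vee$ on it do not
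involve $g$.

For a simple operator, solvability of the Hermite-Einstein equation is an open
condition on the metric, by the implicit function theorem. As $M_g$ is compact, we
get $M_g\subset M_{g'}$ for $g'$ near $g$. Equality follows since $M_{g'}$ is
connected. So the complex manifold and the bundles are constant along a move. In
the same way $M=M_{g_0}$. Hence the assertion passes from $M_{g_1}$ to $M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $\mathcal A\in\D(X\times X)$ be the kernel of $\Phi$ followed by its right
adjoint. By adjunction, the endomorphisms $\zeta^j\cdot\mathrm{id}$ of $\cG^\vee$
give a morphism
\[
\bigoplus_{j=0}^{m-1}\cO_\Delta[-2j]\to\mathcal A,
\]
which induces the map of the proposition. Its cone vanishes if all derived fibres
of the cone vanish. So it suffices to treat $E=\C_x$ and $E'=\C_y$. By Lemma
\ref{lem:dim}, only injectivity for $x=y$ remains to be shown.

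The algebra $\Ext^*(\C_x,\C_x)$ is the exterior algebra on a basis $e_1,e_2$ of
$T_xX$. Up to sign, $a_i:=\Phi(e_i)$ is the contraction with $e_i$ of the Atiyah
class of $\cG^\vee$ along $X$. So $\tr(a_1a_2)$ is a non-zero multiple of the value
on $e_1\wedge e_2$ of the component of $\ch_2(\cG^\vee)$ in
$H^{2,0}(X)\otimes H^{0,2}(Y)$. This component defines the isomorphism
$\theta:H^{0,2}(X)\to H^{0,2}(Y)$. Hence $\tr(a_1a_2)$ is a non-zero multiple of
$\zeta$. Recall also that $\zeta^m\ne0$.

An element of the kernel in odd degree gives a relation
$(\lambda_1a_1+\lambda_2a_2)\zeta^j=0$ with $j<m$. Multiplying by $a_2$ or $a_1$ and
taking traces gives $\lambda_1=\lambda_2=0$. In even degree we have a relation
\[
\lambda_1\zeta^j+\lambda_2a_1a_2\zeta^{j-1}=0,\qquad 0\le j\le m,
\]
where the first term is absent for $j=m$ and the second for $j=0$. Multiplying by
$a_1a_2$ and taking the trace gives $\lambda_1=0$. The trace of the relation itself
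then gives $\lambda_2=0$.
\end{proof}

\end{document}
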